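# Membrane theories for incompressible magnetoelastic plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two-dimensional models for a thin incompressible magnetoelastic plate of thickness $h$ at the energy scalings $h^\beta$, $0\le\beta<5/3$. The bulk energy is of mixed Eulerian–Lagrangian type and contains no second gradient. We identify its $\Gamma$-limit at every deformation that can be approximated by embeddings, under a convexity assumption when $\beta=0$. The limit is explicit and describes how wrinkling lowers the energy of the stray field.

## 1. Introduction

A thin magnetic film is easily stretched, folded or wrinkled, and its magnetic energy depends on the shape it takes. In Brown's variational theory [5], the state of such a body consists of a deformation $\phi$, defined on the reference configuration, and a magnetization $m$, defined on the deformed one. For an incompressible plate $\Omega_h=S\times(-h/2,h/2)$, Bresciani [3] considered the energy
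$$
\mathcal E_h(\phi,m)=\frac1{h^\beta}\int_{\Omega_h}W(\nabla\phi,m\circ\phi)\,dX+\alpha\int_{\phi(\Omega_h)}|\nabla m|^2\,d\xi+\frac12\int_{\mathbb R^3}|\nabla\psi_m|^2\,d\xi. \tag{1.1}
$$
Here $\phi\in W^{1,p}$ with $p>3$ is almost everywhere injective, $\det\nabla\phi=1$, $|m|=1$, and $\psi_m$ is the stray field potential. The three terms are the *elastic*, *exchange* and *magnetostatic* energies.

Without magnetization, the exponent $\beta$ selects one of a hierarchy of plate theories [13]. The case $\beta=0$ gives membrane theory [8, 21]. For $0<\beta<5/3$, Conti and Maggi [9] proved that the limit energy vanishes on short maps, that is, on maps that do not increase lengths, and is infinite elsewhere. For a rigid flat film, Gioia and James [15] (see also [7]) showed that the magnetostatic energy reduces to $\frac12\int(m\cdot n)^2$, where $n$ is the unit normal.

For the coupled problem, the limit of $h^{-1}\mathcal E_h$ was found in [3] for $\beta>2p$. Compressible plates were treated in [4] for $\beta>\max\{6,p\}$, and shallow shells in [27]. These arguments require deformations that are uniformly very close to a rigid motion. The works [14, 18] start from linearized magnetoelasticity. Large deformations were reached by Davoli, Kružík, Piovano and Stefanelli [11], who took $\beta=0$ and added the term $\int|\nabla^2\phi|^p$ to the energy. That term makes the deformation gradients strongly compact, and so it rules out wrinkling. To our knowledge, no limit of (1.1) itself was known for any $\beta<2$.

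In this range the plate may develop fine wrinkles and dense stacks of folds. The Maxwell equation is then posed with a source on a set whose geometry is not controlled. Our main results, Theorems 3.2 and 3.3, show that the limit is nevertheless local and explicit. In the following summary, $y\colon S\to\mathbb R^3$ and $\lambda\colon S\to\mathbb S^2$ are the limits of the deformations and of the compositions $m\circ\phi$.

**Theorem (Main results).** *For $0<\beta<5/3$, the $\Gamma$-limit of $h^{-1}\mathcal E_h$ is*
$$
\alpha\int_S|\nabla\lambda|^2\,dx'+\frac12\int_S\big(\lambda\cdot\partial_1y\wedge\partial_2y\big)^2\,dx',\qquad \nabla y^\top\nabla y\le \mathrm{Id}. \tag{1.2}
$$
*For $\beta=0$, if the reduced elastic density $w$ satisfies (M1)–(M3) below, it is*
$$
\int_S\ \min_{g\ge\nabla y^\top\nabla y}\Big\{w(g,j)+\alpha\,\mathrm{tr}(\nabla\lambda\,g^{-1}\nabla\lambda^\top)+\frac{j^2}{2\det g}\Big\}\,dx',\qquad j=\lambda\cdot\partial_1y\wedge\partial_2y. \tag{1.3}
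$$
*The lower bounds hold for all sequences. They are attained whenever $y$ is a strong limit of smooth embeddings, which are required to be short if $\beta>0$.*

In (1.2) the unit normal of the classical formula is replaced by the unnormalized vector $\partial_1y\wedge\partial_2y$. For instance, a film compressed to $y=(sx_1,x_2,0)$, $0<s<1$, and magnetized along $e_3$ has energy $s^2/2$ per unit reference area, rather than $1/2$. Formula (1.3) is a magnetoelastic version of Pipkin's tension field theory [25], in which $g$ is the metric of the wrinkled film. It also shows that the exchange energy is relaxed: its quadratic growth drops to $|\nabla\lambda|^{2p/(p+2)}$.

The results have three limitations.

- We do not determine whether every limit of states with bounded energy is a strong limit of embeddings. Some restriction on $y$ is to be expected from non-interpenetration [1, 24], and the upper bound in [11] carries a similar one.
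- For $\beta\ge5/3$ we prove only the lower bound. We do not claim that this exponent is optimal.
- For $\beta=0$ our hypotheses cover sufficiently stiff Ogden materials with easy-plane anisotropy, but not general magnetostrictive densities. Without the convexity hypothesis, (1.3) can fail (Remark 3.7).

The proof has three new ingredients. First, a capacity argument shows that $m\circ\phi$ is a Sobolev function on the whole plate, even though $\phi$ may collapse interior points onto the image of the boundary. This gives compactness of magnetizations with no smallness assumption. Second, we pull the stray field back to the plate and show that its flux through the film is determined in the limit by that of $m$. This step is in the spirit of compensated compactness [22] and uses no information on the shape of the deformed set. Third, we construct wrinkles that realize a prescribed metric while leaving this flux unchanged at almost every point, up to a small error. They turn the lower bound into an equality. To thicken these surfaces we use the volume correction of Conti and Dolzmann [8] and a version of the ridges of Conti and Maggi [9], adapted so as to preserve injectivity.

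Section 2 collects preliminary results. Section 3 contains the setting and the statements. The lower and upper bounds are proved in Sections 4 and 5, and the corollaries in Section 6.

### Notation and conventions

We write $x=(x',x_3)$ and $\nabla'=(\partial_1,\partial_2)$. Functions on $S$ are regarded as functions on $S\times\mathbb R$ that do not depend on $x_3$. For $F\in\mathbb R^{3\times2}$ we set
$$N(F):=Fe_1\wedge Fe_2,\qquad\text{so that}\qquad |N(F)|^2=\det F^\top F,\quad \det(F|b)=b\cdot N(F).$$
Symmetric matrices are ordered as quadratic forms. A map $y$ is *short* if $\nabla y^\top\nabla y\le\mathrm{Id}$ almost everywhere. For a compact set $K\subset\mathbb R^2$, $\mathrm{Emb}(K)$ is the set of smooth injective immersions into $\mathbb R^3$ of some neighbourhood of $K$. The Lebesgue measure of a set $A$ is $|A|$. Constants $c,C>0$ may change from line to line. Throughout,
$$p>3,\qquad q:=\frac{2p}{p+2}\in(1,2).$$

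## 2. Preliminary results

Maps in $W^{1,p}$ are identified with their continuous representatives. The following facts are contained in [3, Section 2].

**Proposition 2.1 (Change of variables).** *Let $U\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $y\in W^{1,p}(U;\mathbb R^3)$ be almost everywhere injective, with $\det\nabla y=h>0$ almost everywhere. Then $U^y:=y(U)\setminus y(\partial U)$ is open, and images and preimages of null sets are null. Moreover, for every measurable $\varphi\ge0$,*
$$\int_{U^y}\varphi\,d\xi=h\int_U\varphi\circ y\,dx.$$

Interior points of $U$ may be mapped into $y(\partial U)$, where a function defined on $U^y$ can jump. The next lemma shows that this does no harm. Its proof uses capacity estimates of a kind familiar from the theory of mappings of finite distortion [16].

**Lemma 2.2 (Chain rule).** *Let $y$ be as in Proposition 2.1 and let $m\in W^{1,2}(U^y;\mathbb S^2)$. Then $m\circ y\in W^{1,1}(U;\mathbb R^3)$ and $\nabla(m\circ y)=(\nabla m\circ y)\nabla y$.*

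*Proof.* The set $B:=U\cap y^{-1}(y(\partial U))$ is null and relatively closed, and $y$ maps $U\setminus B$ continuously into $U^y$. Approximating $m$ locally by smooth maps and using Proposition 2.1, we obtain the formula in $U\setminus B$. Its right-hand side belongs to $L^1(U)$. It remains to show that $B$ is removable.

**Step 1.** We claim that if $x\in B$ and $\overline{B_s(x)}\subset U$, then $y(x)\in y(\partial B_s(x))$. Otherwise $y(x)$ lies in the open set $B_s(x)^y$. Choose $x_0\in\partial U$ with $y(x_0)=y(x)$. By continuity, all points of $U$ near $x_0$ are mapped into $y(B_s(x))$. Since images and preimages of null sets are null, this contradicts almost everywhere injectivity.

**Step 2.** Fix an open set $U'\subset\subset U$, and put $d:=\frac12\operatorname{dist}(U',\partial U)$ and $K:=y(B\cap\overline{U'})$. We claim that for all $\xi\in K$ and all small $r>0$,
$$
\int_{y^{-1}(B_r(\xi))}|\nabla y|^p\,dx\ge c\,r^{3-p/2}, \tag{2.1}
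$$
with $c$ independent of $\xi$ and $r$.

Write $\xi=y(x)$ with $x\in B\cap\overline{U'}$, and let $A:=y^{-1}(B_r(\xi))$. Since $|A|\le Cr^3$, there is a set of radii $s\in(d/2,d)$ of measure at least $d/4$ for which $\mathcal H^2(A\cap\partial B_s(x))\le Cr^3$ and $y\in W^{1,p}(\partial B_s(x))$. On such a sphere, the function $(r-|y-\xi|)_+$ equals $r$ at some point, by Step 1. By the area bound, it vanishes at another point within distance $Cr^{3/2}$ of the first. Morrey's inequality on the sphere gives
$$
r^p\le C\,(r^{3/2})^{p-2}\int_{A\cap\partial B_s(x)}|\nabla y|^p\,d\mathcal H^2 .
$$
Integrating in $s$ yields (2.1).

**Step 3.** By (2.1), a family of disjoint balls of radius $r$ centred in $K$ has at most $Cr^{p/2-3}$ members. Hence the $2r$-neighbourhood of $K$ has volume at most $Cr^{p/2}$. Let $\varphi_r$ be a smooth cutoff supported in this neighbourhood, equal to one near $K$, with $|\nabla\varphi_r|\le C/r$. With $p'=p/(p-1)$ we have
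$$\int|\nabla\varphi_r|^{p'}\,d\xi\le Cr^{p/2-p'}\to0,$$
because $p>3$. By Proposition 2.1 and Hölder's inequality, $\varphi_r\circ y\to0$ in $W^{1,1}(U)$. The map $(1-\varphi_r\circ y)\,m\circ y$ vanishes near $B\cap\overline{U'}$ and therefore belongs to $W^{1,1}(U')$. Letting $r\to0$ proves the formula in $U'$. ∎

We shall use two classical results on isometric embeddings. A *polygon* is the closure of a bounded Lipschitz domain with polygonal boundary. A *piecewise affine isometric embedding* of a polygon is a continuous injective map that is an affine isometry on each triangle of a finite triangulation.

**Proposition 2.3 (Isometric embeddings).** *Let $P$ be a polygon, let $g$ be a smooth Riemannian metric near $P$, and let $u\in\mathrm{Emb}(P)$ satisfy $\nabla u^\top\nabla u<g$ on $P$.*

1. *(Nash [23], Kuiper [19].) The map $u$ is a uniform limit of $C^1$ embeddings $v\colon P\to\mathbb R^3$ with $\nabla v^\top\nabla v=g$.*
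2. *(Burago–Zalgaller [6]; see also [20, Theorem 2].) If $g=\mathrm{Id}$, then $u$ is a uniform limit of piecewise affine isometric embeddings of $P$.*

**Proposition 2.4 (Density [2, 26]).** *Let $S\subset\mathbb R^2$ be a bounded Lipschitz domain and let $1\le s\le2$. Then the $\mathbb S^2$-valued maps that are smooth near $\overline S$ are strongly dense in $W^{1,s}(S;\mathbb S^2)$.*

## 3. Setting of the problem and main results

### 3.1. Setting of the problem

Let $S\subset\mathbb R^2$ be a bounded connected Lipschitz domain, let $\alpha>0$, and let $W\colon SL(3)\times\mathbb S^2\to[0,\infty)$ be continuous. For $\beta>0$ we assume only the following.

**(A)** $W(F,\nu)\ge c\operatorname{dist}^p(F,SO(3))$ everywhere, and $W(F,\nu)\le C\operatorname{dist}^2(F,SO(3))$ for $F$ near $SO(3)$.

Every real-valued density admitted in [3] satisfies (A). For $\beta=0$ we introduce the convex set
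$$D:=\{(g,j):\ g\in\mathrm{Sym}(2),\ g>0,\ j\in\mathbb R,\ j^2\le\det g\}$$
and assume the following, for some $a>0$.

**(M1) (growth and structure)** We have $c|F|^p-C\le W(F,\nu)\le C(1+|F|^p)$. Moreover, there is $w\colon D\to\mathbb R$ such that, for all $F\in\mathbb R^{3\times2}$ of rank two and all $\nu\in\mathbb S^2$,
$$\min\{W((F|b),\nu):\ b\cdot N(F)=1\}=w(F^\top F,\nu\cdot N(F)).$$

**(M2) (convexity)** Both $w$ and $w-\frac1{2a}\det g$ are convex on $D$.

**(M3) (relaxation of compression)** For each $(g,j)\in D$ there is $g'\ge g$ with $\det g'\ge a$ and $w(g',j)\le w(g,j)$.

The function $w$ in (M1) is continuous. Since $|b|\ge(\det F^\top F)^{-1/2}$, it tends to $+\infty$ as $|g|\to\infty$ or $\det g\to0$.

**Remark 3.1 (Ogden materials).** Consider a finite sum
$$W(F,\nu)=\sum_i\mu_i\big(\mathrm{tr}\,(F^\top F)^{s_i}-3\big)+\kappa_0\,(\nu\cdot\operatorname{cof}F\,e_3)^2,\qquad \mu_i>0,\quad s_i\ge1,\quad\kappa_0\ge0,$$
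in which one term has $s_i=2$ and $\mu_i\ge1/4$. Then (M1)–(M3) hold with $p=2\max s_i$ and $a=1$.

Indeed, the minimum in (M1) is attained at $b=N/|N|^2$, so that
$$w(g,j)=\sum_i\mu_i\big(\mathrm{tr}\,g^{s_i}+(\det g)^{-s_i}-3\big)+\kappa_0j^2.$$
This function is convex, and so is $\mathrm{tr}\,g^2-2\det g=(g_{11}-g_{22})^2+4g_{12}^2$. Thus (M2) holds. For (M3), suppose that $\det g<1$. If $g\le\mathrm{Id}$, take $g'=\mathrm{Id}$. Otherwise, increase the smaller eigenvalue of $g$ until the determinant equals one; this decreases $w$.

The unit of energy density in (1.1) is the magnetostatic constant $\mu_0M_s^2$, which is of the order of one megapascal for a strong ferromagnet. The condition $\mu_i\ge1/4$ is therefore a mild stiffness requirement.

### 3.2. Change of variables and rescaling

Set $\Omega:=S\times(-1/2,1/2)$ and $\nabla_h:=(\nabla',h^{-1}\partial_3)$, for $0<h\le1$. As in [3], the class $\mathcal Q_h$ of admissible states consists of the pairs $(y,m)$ such that

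- $y\in W^{1,p}(\Omega;\mathbb R^3)$ is almost everywhere injective and $\det\nabla_hy=1$ almost everywhere;
- $m\in W^{1,2}(\Omega^y;\mathbb S^2)$.

The rescaled energy $h^{-1}\mathcal E_h$ becomes
$$
E_h(y,m):=\frac1{h^\beta}\int_\Omega W(\nabla_hy,m\circ y)\,dx+\frac\alpha h\int_{\Omega^y}|\nabla m|^2\,d\xi+\frac1{2h}\int_{\mathbb R^3}|\nabla\psi_m|^2\,d\xi .
$$
Here $\nabla\psi_m\in L^2$ and $\Delta\psi_m=\operatorname{div}(\chi_{\Omega^y}m)$ in $\mathbb R^3$. We denote the three terms by $E_h^{\rm el}$, $E_h^{\rm exc}$ and $E_h^{\rm mag}$. The energy is invariant under translations.

### 3.3. Main results

The limit states belong to $\mathcal A:=W^{1,p}(S;\mathbb R^3)\times W^{1,q}(S;\mathbb S^2)$. For $\beta>0$ we set
$$
E(y,\lambda):=\alpha\int_S|\nabla\lambda|^2\,dx'+\frac12\int_S\big(\lambda\cdot N(\nabla y)\big)^2\,dx'
$$
if $y$ is short and $\lambda\in W^{1,2}$, and $E(y,\lambda):=+\infty$ otherwise. For $\beta=0$ we set
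$$E(y,\lambda):=\int_SW^{\rm mem}(\nabla y,\lambda,\nabla\lambda)\,dx',$$
where
$$
\begin{aligned}
W^{\rm mem}(F,\nu,G)&:=\min\{\Phi(g,\nu\cdot N(F),G):\ g>0,\ g\ge F^\top F\},\\
\Phi(g,j,G)&:=w(g,j)+\alpha\,\mathrm{tr}(Gg^{-1}G^\top)+\frac{j^2}{2\det g}.
\end{aligned}
$$
Testing with $g=(1+|F|^2+|G|^{4/(p+2)})\,\mathrm{Id}$, and using Young's inequality for the lower bound, we find
$$
c\,(|F|^p+|G|^q)-C\le W^{\rm mem}(F,\nu,G)\le C(1+|F|^p+|G|^q). \tag{3.1}
$$
Thus $\mathcal A$ is the natural space for $\beta=0$. Since $q<2$, magnetic vortices have finite energy in this regime.

From now on we assume (A) if $\beta>0$, and (M1)–(M3) if $\beta=0$.

**Theorem 3.2 (Compactness and lower bound).** *Let $\beta\ge0$, and let $(y_h,m_h)\in\mathcal Q_h$ satisfy $E_h(y_h,m_h)\le C$ and $\int_\Omega y_h\,dx=0$. Then there is $(y,\lambda)\in\mathcal A$ such that, along a subsequence $h\to0$,*
$$
y_h\to y\ \text{ uniformly and weakly in }W^{1,p}(\Omega;\mathbb R^3),\qquad m_h\circ y_h\to\lambda\ \text{ in }L^s(\Omega;\mathbb R^3)\ \text{ for all }s<\infty. \tag{3.2}
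$$
*Along every such subsequence, $E(y,\lambda)\le\liminf E_h(y_h,m_h)$.*

Let $\mathcal Y$ be the closure in $W^{1,p}(S;\mathbb R^3)$ of $\mathrm{Emb}(\overline S)$ if $\beta=0$, and of the set of short maps in $\mathrm{Emb}(\overline S)$ if $\beta>0$.

**Theorem 3.3 (Optimality of the lower bound).** *Let $0\le\beta<5/3$, and let $(y,\lambda)\in\mathcal A$ satisfy $y\in\mathcal Y$ and $E(y,\lambda)<\infty$. Then there are $(y_h,m_h)\in\mathcal Q_h$, with $y_h$ a smooth embedding of $\overline\Omega$ and $m_h$ smooth, such that (3.2) holds and $E_h(y_h,m_h)\to E(y,\lambda)$.*

**Remark 3.4 (The class $\mathcal Y$).** The following maps belong to $\mathcal Y$, provided that they are short when $\beta>0$:

- all $C^1$ embeddings of a neighbourhood of $\overline S$;
- all affine maps, including the degenerate ones;
- if $S$ is convex, all $W^{1,p}$ maps whose planar part $(y^1,y^2)$ is a monotone vector field, and in particular all graphs.

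For the last class, dilate the domain, mollify, add $\varepsilon(x',0)$, and divide by $1+\varepsilon$.

### 3.4. $\Gamma$-convergence and convergence of almost minimizers

We regard $E_h$ as a functional of $(y,m\circ y)\in C^0(\overline\Omega;\mathbb R^3)\times L^1(\Omega;\mathbb R^3)$. Both $E_h$ and $E$ are extended by $+\infty$ outside their domains.

**Corollary 3.5 ($\Gamma$-convergence).** *Let $0\le\beta<5/3$. Then $\Gamma\text{-}\liminf E_h\ge E$ everywhere. The $\Gamma$-limit exists and equals $E$ at every $(y,\lambda)$ such that $y\in\mathcal Y$ or $E(y,\lambda)=+\infty$.*

Let $f\in L^1(S;\mathbb R^3)$ and $\Sigma\in L^{p'}(S;\mathbb R^{3\times2})$ represent dead loads, and let $H^{\rm ext}\colon\mathbb R^3\to\mathbb R^3$ be a bounded continuous external field. Their work is
$$L(y,\lambda):=\int_\Omega\big(f\cdot y+\Sigma:\nabla'y+H^{\rm ext}(y)\cdot\lambda\big)\,dx.$$
For $\lambda=m\circ y$, the last term equals the Eulerian integral $h^{-1}\int_{\Omega^y}H^{\rm ext}\cdot m\,d\xi$. In the next statement all deformations have zero mean.

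**Corollary 3.6 (Convergence of almost minimizers).** *Let $0\le\beta<5/3$. Suppose that $E-L$ has a minimizer in $\mathcal A$ whose deformation belongs to $\mathcal Y$. Then $\inf(E_h-L)\to\min(E-L)$. Moreover, every sequence of almost minimizers of $E_h-L$ has a subsequence that converges, in the sense of (3.2), to a minimizer of $E-L$. The hypothesis holds whenever $f=0$ and $\Sigma$ and $H^{\rm ext}$ are constant.*

**Remark 3.7 (Convexity cannot be dropped).** Let $\beta=0$, $3<p<4$ and $W(F,\nu)=\varepsilon(|F|^p-3^{p/2})$. Then (M1) holds, and this is all that the upper bound in Section 5 uses. Put $F_s:=(se_1|e_2)$ and $\omega_\varepsilon(s):=W^{\rm mem}(F_s,e_3,0)$ for $s>0$. Substituting $g=\varepsilon^{-2/(p+4)}\hat g$, we obtain, as $\varepsilon\to0$,
$$\varepsilon^{-4/(p+4)}\omega_\varepsilon(s)\to\min_{\hat g>0}\Big\{(\mathrm{tr}\,\hat g)^{p/2}+\frac{s^2}{2\det\hat g}\Big\}=c_p\,s^{2p/(p+4)}.$$
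The limit is strictly concave, so $2\omega_\varepsilon(2)>\omega_\varepsilon(1)+\omega_\varepsilon(3)$ for small $\varepsilon$. Fine laminates of $F_1$ and $F_3$ belong to $\mathcal Y$ and converge to $F_2x'$. Hence the $\Gamma$-upper limit at $(F_2x',e_3)$ is strictly smaller than $E$.

## 4. Compactness and lower bound

Throughout this section, $(y_h,m_h)$ is as in Theorem 3.2. We write
$$\lambda_h:=m_h\circ y_h,\quad G_h:=\nabla'\lambda_h,\quad g_h:=\nabla'y_h^\top\nabla'y_h,\quad N_h:=N(\nabla'y_h),\quad j_h:=\lambda_h\cdot N_h .$$

### 4.1. Compactness

**Proposition 4.1 (Compactness).** *Along a subsequence, (3.2) holds for some $(y,\lambda)\in\mathcal A$. Along any such subsequence, $G_h\rightharpoonup\nabla\lambda$ in $L^q$ and $j_h\rightharpoonup j:=\lambda\cdot N(\nabla y)$ in $L^{p/2}$.*

*Proof.* In both regimes,
$$E_h(y_h,m_h)\ge c\|\nabla_hy_h\|_{L^p}^p-C. \tag{4.1}$$
Hence a subsequence of $(y_h)$ converges weakly in $W^{1,p}$, and uniformly, to a map $y$ independent of $x_3$.

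By Proposition 2.1, $E_h^{\rm exc}=\alpha\int_\Omega|\nabla m_h\circ y_h|^2\,dx$. By Lemma 2.2,
$$\nabla_h\lambda_h=(\nabla m_h\circ y_h)\nabla_hy_h. \tag{4.2}$$
Since $1/q=1/2+1/p$, the right-hand side is bounded in $L^q$. Thus a subsequence of $(\lambda_h)$ converges weakly in $W^{1,q}$, and almost everywhere, to a map $\lambda$ independent of $x_3$. As $|\lambda_h|=1$, the convergence holds in every $L^s$ with $s<\infty$, and $|\lambda|=1$. Finally, $N_h\rightharpoonup N(\nabla y)$ in $L^{p/2}$ by the weak continuity of minors, and this gives $j_h\rightharpoonup j$. ∎

### 4.2. Lower bound

The next lemma contains all the information on the Maxwell equation that we need. Its constants do not depend on the shape of $\Omega^y$.

**Lemma 4.2 (The stray field in the reference configuration).** *Let $(y,m)\in\mathcal Q_h$, and set $\lambda:=m\circ y$ and $H:=\nabla\psi_m\circ y$. Then $\|H\|_{L^s(\Omega)}\le C_s$ for $1<s<\infty$, and*
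$$
E_h^{\rm mag}(y,m)=\frac12\int_\Omega\lambda\cdot H\,dx\ge\frac12\int_\Omega|H|^2\,dx. \tag{4.3}
$$
*Moreover, for $i=1,2$ and every $t\in C^\infty(\overline\Omega)$ vanishing near the lateral boundary,*
$$
\Big|\int_\Omega t\,H\cdot\partial_iy\,dx\Big|\le Ch^{1/3}\|\nabla't\|_{L^\infty}, \tag{4.4}
$$
$$
\Big|\int_\Omega t\,(H-\lambda)\cdot N(\nabla'y)\,dx\Big|\le Ch^{1/3}\|\nabla't\|_{L^\infty}\|\nabla'y\|_{L^1}. \tag{4.5}
$$

*Proof.* Let $M:=\chi_{\Omega^y}m$, and let $V$ be its Newtonian potential, so that $-\Delta V=M$. Setting $\psi:=-\operatorname{div}V$ and $A:=\operatorname{curl}V$, we have
$$M=\nabla\psi+\operatorname{curl}A,\qquad\nabla\psi=\nabla\psi_m.$$
Since $|\Omega^y|=h|S|$, the Calderón–Zygmund inequality gives $\|\nabla\psi\|_{L^s}+\|\nabla A\|_{L^s}\le C_sh^{1/s}$. By Proposition 2.1, this is the bound on $H$. Formula (4.3) follows from $\int|\nabla\psi|^2=\int M\cdot\nabla\psi$, and from restricting the first integral to $\Omega^y$.

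Among sets of given volume, the integral of $|\xi-\cdot|^{-2}$ is largest on a ball centred at $\xi$. Therefore
$$
|\psi(\xi)|+|A(\xi)|\le C\int_{\Omega^y}\frac{d\eta}{|\xi-\eta|^2}\le Ch^{1/3}. \tag{4.6}
$$
For smooth $\psi$ and $A$ we have the pointwise identities
$$
(\nabla\psi\circ y)\cdot\partial_iy=\partial_i(\psi\circ y),\qquad
(\operatorname{curl}A\circ y)\cdot N(\nabla'y)=\partial_1(A\circ y)\cdot\partial_2y-\partial_2(A\circ y)\cdot\partial_1y .
$$
Integrating by parts, we get
$$
\begin{aligned}
\int_\Omega t\,(\nabla\psi\circ y)\cdot\partial_iy\,dx&=-\int_\Omega\partial_it\ \psi\circ y\,dx,\\
\int_\Omega t\,(\operatorname{curl}A\circ y)\cdot N(\nabla'y)\,dx&=\int_\Omega(A\circ y)\cdot(\partial_2t\,\partial_1y-\partial_1t\,\partial_2y)\,dx .
\end{aligned}
$$
These formulas extend to our $\psi$ and $A$ by mollification. Indeed, both belong to $W^{1,s}_{\rm loc}$ for every $s<\infty$, and $N(\nabla'y)\in L^{p/2}$. Since $\operatorname{curl}A\circ y=\lambda-H$, the estimates (4.4) and (4.5) follow from (4.6). ∎

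Let $H_h:=\nabla\psi_{m_h}\circ y_h$. By (4.5) and Proposition 4.1,
$$
\int_\Omega t\,H_h\cdot N_h\,dx\to\int_St\,j\,dx'\qquad\text{for all }t\in C_c^\infty(S). \tag{4.7}
$$
For the exchange energy, we expand $|\nabla m_h\circ y_h-\Xi\,\nabla'y_h^\top|^2\ge0$ and use (4.2). This gives
$$
|\nabla m_h\circ y_h|^2\ge2\,G_h:\Xi-\mathrm{tr}(\Xi g_h\Xi^\top)\qquad\text{for all }\Xi\in\mathbb R^{3\times2}. \tag{4.8}
$$

**Proposition 4.3 (Lower bound for $\beta>0$).** *If $\beta>0$, then $E(y,\lambda)\le\liminf E_h(y_h,m_h)$.*

*Proof.* By (A), $\operatorname{dist}(\nabla_hy_h,SO(3))\to0$ in $L^p$. Hence $g_h\to\mathrm{Id}$ and $|N_h|\to1$ in $L^{p/2}$. The weak lower semicontinuity of the $L^2$ norm shows that $y$ is short.

Integrating (4.8) with $\Xi\in C_c^\infty(S;\mathbb R^{3\times2})$, we obtain
$$\liminf E_h^{\rm exc}\ge\alpha\int_S(2\nabla\lambda:\Xi-|\Xi|^2)\,dx'.$$
Taking the supremum over $\Xi$ gives $\lambda\in W^{1,2}$ and $\liminf E_h^{\rm exc}\ge\alpha\int_S|\nabla\lambda|^2$.

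Let $n_h:=N_h/|N_h|$. Then $N_h-n_h\to0$ in $L^{p/2}$, while $(H_h)$ is bounded in the dual space. So (4.7) remains true with $n_h$ in place of $N_h$. Since $\frac12|H_h|^2\ge tH_h\cdot n_h-\frac12t^2$, inequality (4.3) gives
$$\liminf E_h^{\rm mag}\ge\int_S\Big(tj-\frac{t^2}2\Big)dx'.$$
The supremum over $t\in C_c^\infty(S)$ is $\frac12\int_Sj^2$. ∎

For $\beta=0$ the three terms cannot be estimated separately. The dual bound for the stray field contains the term $-\frac12t^2\det g_h$, which has to be absorbed by the elastic energy.

**Proposition 4.4 (Lower bound for $\beta=0$).** *If $\beta=0$, then $E(y,\lambda)\le\liminf E_h(y_h,m_h)$.*

*Proof.* We pass to a subsequence along which the energies converge to the lower limit $\ell$ and $g_h\rightharpoonup\bar g$ in $L^{p/2}(\Omega)$. By weak lower semicontinuity, $\bar g\ge\nabla y^\top\nabla y$.

**Step 1.** Fix $t\in C_c^\infty(S)$ with $t^2\le1/a$, and $\Xi\in C_c^\infty(S;\mathbb R^{3\times2})$. We have $W(\nabla_hy_h,\lambda_h)\ge w(g_h,j_h)$ and $\frac12|H_h|^2\ge tH_h\cdot N_h-\frac12t^2\det g_h$. Together with (4.3) and (4.8), this gives
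$$
E_h\ge\int_\Omega\Big(w(g_h,j_h)-\frac{t^2}2\det g_h\Big)dx+\int_\Omega tH_h\cdot N_h\,dx+\alpha\int_\Omega\big(2G_h:\Xi-\mathrm{tr}(\Xi g_h\Xi^\top)\big)dx .
$$
The first integrand is a convex combination of the two functions in (M2). Extended by $+\infty$ outside $D$, it is convex and lower semicontinuous in $(g,j)$, and it is bounded below by $-C(1+|g|+|j|)$. The first integral is therefore weakly lower semicontinuous. The other two converge, by (4.7) and Proposition 4.1.

By Jensen's inequality we may then replace $\bar g$ by its average in $x_3$, which we still call $\bar g$. We obtain
$$
\ell\ge\int_S\Big(w(\bar g,j)+tj-\frac{t^2}2\det\bar g+\alpha\big(2\nabla\lambda:\Xi-\mathrm{tr}(\Xi\bar g\,\Xi^\top)\big)\Big)dx'. \tag{4.9}
$$

**Step 2.** Taking $t=0$ and $\Xi=0$ shows that $w(\bar g,j)\in L^1$. In particular, $(\bar g,j)\in D$ almost everywhere. Since $w-\frac1{2a}\det g$ has an affine minorant, also $\det\bar g\in L^1$. By dominated convergence, (4.9) extends to all bounded measurable $\Xi$ and all measurable $t$ with $t^2\le1/a$.

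We choose $t$ to be the pointwise maximizer, and we let $\Xi$ tend to $\nabla\lambda\,\bar g^{-1}$ through truncations. With
$$\Theta(j,d):=\max_{t^2\le1/a}\Big(tj-\frac{t^2}2d\Big),$$
this yields
$$
\ell\ge\int_S\Big(w(\bar g,j)+\Theta(j,\det\bar g)+\alpha\,\mathrm{tr}(\nabla\lambda\,\bar g^{-1}\nabla\lambda^\top)\Big)dx'.
$$

**Step 3.** At almost every point, let $g'\ge\bar g$ be given by (M3). Replacing $\bar g$ by $g'$ increases none of the three terms in the integrand. Moreover, $j^2\le\det g'\le(\det g')^2/a$. Hence $t=j/\det g'$ is admissible in the definition of $\Theta$, and $\Theta(j,\det g')=j^2/(2\det g')$. The integrand is thus at least $\Phi(g',j,\nabla\lambda)\ge W^{\rm mem}(\nabla y,\lambda,\nabla\lambda)$. ∎

*Proof of Theorem 3.2.* Combine Propositions 4.1, 4.3 and 4.4. ∎

## 5. Optimality of the lower bound

For $(y,\lambda)\in\mathcal A$, let $E^+(y,\lambda)$ be the infimum of $\limsup_{h\to0}E_h(y_h,m_h)$ over all families in $\mathcal Q_h$ such that $y_h$ is a smooth embedding of $\overline\Omega$, $m_h$ is smooth, $y_h\to y$ uniformly, and $m_h\circ y_h\to\lambda$ in $L^1$. By the usual diagonal argument [10], the infimum is attained, and $E^+$ is lower semicontinuous for the same convergences. In view of Theorem 3.2, it suffices to prove that $E^+(y,\lambda)\le E(y,\lambda)$ for $y\in\mathcal Y$.

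### 5.1. Thickening of surfaces

The following lemma is a quantitative and injective form of the volume correction in [8].

**Lemma 5.1 (Incompressible thickening).** *For every $C_0\ge1$ there are $K,C>0$ with the following property. Let $P'$ be a compact neighbourhood of $\overline S$, and let $u,b\colon P'\to\mathbb R^3$ be smooth with $b\cdot N(\nabla u)=1$. Suppose that, for some $\rho>0$ and some function $\kappa\colon P'\to[0,1/\rho]$,*
$$
|u(x')-u(\tilde x')|\ge\frac{|x'-\tilde x'|}{C_0},\qquad|\nabla u|+|b|\le C_0,\qquad|\nabla^2u|+|\nabla b|\le C_0\kappa,\qquad|\nabla^2b|\le C_0\kappa^2 .
$$
*If $Kh\le\min\{\rho,\operatorname{dist}(S,\partial P')\}$, then there is a smooth embedding $y_h$ of $\overline\Omega$ such that*
$$
\det\nabla_hy_h=1,\qquad|y_h-u|\le Ch,\qquad|\nabla_hy_h-(\nabla u|b)|\le Ch\,\kappa(x').
$$

*Proof.* Let $Y(x',z):=u(x')+z\,b(x')$ for $x'\in\overline S$ and $|z|\le h$. If $Y(x',z)=Y(\tilde x',\tilde z)$, then $|x'-\tilde x'|\le Ch$. Taylor's formula then gives
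$$0=(\nabla u|b)(x')\,(\tilde x'-x',\tilde z-z)+O\big(h\rho^{-1}|\tilde x'-x'|\big).$$
The matrix $(\nabla u|b)$ has a bounded inverse. So the two points coincide if $K$ is large, and $Y$ is injective.

Next, $J:=\det\nabla Y=1+zJ_1+z^2J_2$, where $|J_i|\le C\kappa^i$ and $|\nabla J_i|\le C\kappa^{i+1}$. For large $K$ we have $1/2\le J\le2$. We may therefore define a smooth function $\zeta(x)\in[-h,h]$ by
$$\zeta+\tfrac12J_1\zeta^2+\tfrac13J_2\zeta^3=hx_3 .$$
Differentiating, we find $h^{-1}\partial_3\zeta=1/J=1+O(h\kappa)$ and $|\nabla'\zeta|\le Ch^2\kappa^2$. The map $y_h(x):=Y(x',\zeta(x))$ has all the required properties. ∎

**Lemma 5.2 (Convergence of the magnetic energies).** *Let $y_h$ be smooth embeddings of $\overline\Omega$ with $\det\nabla_hy_h=1$. Suppose that $y_h\to u$ uniformly, and that $\nabla_hy_h\to(\nabla u|b)$ boundedly and almost everywhere, where $u$ and $b$ are defined on $S$. Set $g:=\nabla u^\top\nabla u$. Let $\lambda\colon\overline S\to\mathbb S^2$ be smooth, and suppose that $k:=\nabla\lambda\,g^{-1}\nabla u^\top b$ is smooth on $\overline S$.*

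*Then there are smooth $m_h$ such that $(y_h,m_h)\in\mathcal Q_h$, $m_h\circ y_h\to\lambda$ uniformly, and*
$$
E_h^{\rm exc}+E_h^{\rm mag}\to\int_S\Big(\alpha\,\mathrm{tr}(\nabla\lambda\,g^{-1}\nabla\lambda^\top)+\frac{(\lambda\cdot N(\nabla u))^2}{2\det g}\Big)dx'.
$$

*Proof.* Set $\lambda_h:=(\lambda+hx_3k)/|\lambda+hx_3k|$ and $m_h:=\lambda_h\circ y_h^{-1}$. Since $\lambda\cdot k=0$, we have, uniformly,
$$\nabla_h\lambda_h\to(\nabla\lambda|k)=\nabla\lambda\,g^{-1}\nabla u^\top(\nabla u|b).$$
Hence $\nabla m_h\circ y_h=\nabla_h\lambda_h(\nabla_hy_h)^{-1}$ converges boundedly and almost everywhere to $\nabla\lambda\,g^{-1}\nabla u^\top$. This gives the limit of the exchange energy.

Let $H$ be a weak limit point in $L^2$ of $H_h=\nabla\psi_{m_h}\circ y_h$, and write $N:=N(\nabla u)$. The fields $\nabla'y_h$ and $N(\nabla'y_h)$ converge strongly in $L^2$. Hence (4.4) and (4.5) give $H\cdot\partial_iu=0$ and $H\cdot N=\lambda\cdot N$. Thus $H=(\lambda\cdot N)N/|N|^2$, and the limit of the magnetostatic energy follows from the equality in (4.3). ∎

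### 5.2. Wrinkles with prescribed flux

Equality in Propositions 4.3 and 4.4 requires that neither the metric nor the flux $\lambda\cdot N$ oscillates. Nash's corrugations fix the metric but make the flux oscillate. We therefore corrugate along directions adapted to $\lambda$. The argument is organized as in the perturbation method for differential inclusions [12, 17].

**Lemma 5.3 (Flux-preserving corrugations).** *Let $P$ be a polygon and let $y\in\mathrm{Emb}(P)$. Let $\lambda\colon P\to\mathbb S^2$ and $g\colon P\to\mathrm{Sym}(2)$ be smooth, with $\nabla y^\top\nabla y<g$. For every $\varepsilon>0$ there is $u\in\mathrm{Emb}(P)$ such that*
$$
\nabla u^\top\nabla u<g,\qquad|\lambda\cdot N(\nabla u)-\lambda\cdot N(\nabla y)|<\varepsilon,\qquad|u-y|<\varepsilon\qquad\text{on }P, \tag{5.1}
$$
*and $\mathcal D(u):=\int_P\mathrm{tr}(g-\nabla u^\top\nabla u)\,dx'<\varepsilon$.*

*Proof.* Let $X$ be the set of all $u\in\mathrm{Emb}(P)$ that satisfy (5.1). It contains $y$. We shall prove that
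$$\inf_X\mathcal D\le\mathcal D(u)-c\,\mathcal D(u)^2\qquad\text{for every }u\in X, \tag{5.2}$$
with $c$ independent of $u$. This implies $\inf_X\mathcal D=0$.

Fix $u\in X$, and fix $L\ge1$ with $\mathrm{tr}\,g\le L^2$. Let $\Lambda(x')\in(0,L^2]$ be the largest eigenvalue of $g-\nabla u^\top\nabla u$.

**Step 1.** Fix an interior point $z$ of $P$ and put $F:=\nabla u(z)$. Let $\eta$ be a unit eigenvector for $\Lambda(z)$, and let $\tau\perp\eta$ be a unit vector. The plane orthogonal to $F\tau$ contains a unit vector $d$ with $\lambda(z)\cdot(F\tau\wedge d)=0$. Set $F_s:=F+s\,d\otimes\eta$.

Since $d\perp F\tau$, we have $F^\top d=\sigma\eta$ with $|\sigma|\le L$. Also, $N(F_s)=N(F)\pm s\,F\tau\wedge d$. Therefore
$$
F_s^\top F_s=F^\top F+(2\sigma s+s^2)\,\eta\otimes\eta,\qquad\lambda(z)\cdot N(F_s)=\lambda(z)\cdot N(F).
$$
For $|s|\le s_z:=\Lambda(z)/(6L)$ we have $2\sigma s+s^2\le\Lambda(z)/2$. So the first two inequalities in (5.1) hold at $z$ with $F_s$ in place of $\nabla u$, for all $|s|\le s_z$. They are strict. Hence we may perturb the unit vector $d$ slightly and assume in addition that $d\cdot N(F)\ne0$.

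By continuity, every sufficiently small closed disc $B$ centred at $z$ has the following properties.

- On $B$ we have $d\cdot N(\nabla u)\ne0$ and $\Lambda\le2\Lambda(z)$.
- At each $x'\in B$, the first two inequalities in (5.1) hold for all matrices in a fixed-size neighbourhood of the segment $\{\nabla u(x')+s\,d\otimes\eta:|s|\le s_z\}$.

**Step 2.** By Vitali's covering theorem, there are finitely many disjoint such discs $B_i$ in the interior of $P$ with $\int_{\bigcup B_i}\Lambda^2\ge\frac12\int_P\Lambda^2$. Denote the corresponding data by $z_i,\eta_i,d_i,s_i$. Choose $\zeta_i\in C_c^\infty(\operatorname{int}B_i;[0,1])$ with $\int\zeta_i^2\ge|B_i|/2$, and set
$$
u_k:=u+\sum_i\frac{s_i}k\,\zeta_i\sin(k\,\eta_i\cdot x')\,d_i .
$$
By Step 1, $u_k$ satisfies (5.1) for large $k$.

We check that $u_k\in\mathrm{Emb}(P)$ for large $k$. By transversality, $(x',s)\mapsto u(x')+s\,d_i$ is an embedding of a neighbourhood of $B_i\times\{0\}$. So $u_k$ is an embedding of each $B_i$. Two points with the same image under $u_k$ are at distance $O(1/k)$. Hence they lie either in the same $B_i$, or both outside the supports of the $\zeta_i$. In either case they coincide. Thus $u_k\in X$.

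Since $\nabla u_k\rightharpoonup\nabla u$, we obtain
$$
\lim_k\mathcal D(u_k)=\mathcal D(u)-\sum_i\frac{s_i^2}2\int\zeta_i^2\,dx'\le\mathcal D(u)-c\int_P\Lambda^2\,dx'.
$$
As $\mathcal D(u)\le2\int_P\Lambda$, this proves (5.2). ∎

**Proposition 5.4 (Isometric embeddings with prescribed flux).** *In the setting of Lemma 5.3, there are $C^1$ embeddings $v_k\colon P\to\mathbb R^3$ such that*
$$
\nabla v_k^\top\nabla v_k=g,\qquad v_k\to y\ \text{ uniformly},\qquad\lambda\cdot N(\nabla v_k)\to\lambda\cdot N(\nabla y)\ \text{ in }L^2(P).
$$
*If $g=\mathrm{Id}$, the same holds with piecewise affine isometric embeddings.*

*Proof.* Let $u$ be given by Lemma 5.3, and let $v^n\to u$ be given by Proposition 2.3. Then $\nabla v^n\rightharpoonup\nabla u$ and $|\nabla v^n|^2=\mathrm{tr}\,g$. Consequently,
$$\int_P|\nabla v^n-\nabla u|^2\,dx'\to\mathcal D(u)<\varepsilon.$$
Since $N$ is Lipschitz on bounded sets, the flux of $v^n$ is within $C\sqrt\varepsilon$ of that of $u$ in $L^2$ for large $n$. A diagonal argument as $\varepsilon\to0$ concludes the proof. ∎

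### 5.3. The membrane regime

*Proof of Theorem 3.3 for $\beta=0$.* In Steps 1–3, $\lambda$ is smooth near $\overline S$.

**Step 1.** We claim that every $C^1$ embedding $u$ of a neighbourhood of $\overline S$ satisfies
$$
E^+(u,\lambda)\le\int_S\Phi\big(\nabla u^\top\nabla u,\ \lambda\cdot N(\nabla u),\ \nabla\lambda\big)\,dx'. \tag{5.3}
$$
By mollification and the lower semicontinuity of $E^+$, we may assume that $u\in\mathrm{Emb}(\overline S)$. Write $N:=N(\nabla u)$. The vectors $b$ with $b\cdot N=1$ are those of the form $N/|N|^2+\nabla u\,\gamma$ with $\gamma\in\mathbb R^2$.

Choose $\gamma$ piecewise constant and almost optimal in (M1), and then mollify it. This gives a smooth $b$ for which $\int_SW((\nabla u|b),\lambda)$ is arbitrarily close to $\int_Sw(\nabla u^\top\nabla u,\lambda\cdot N)$. Now (5.3) follows from Lemma 5.1, applied with $\kappa=\rho=1$, and Lemma 5.2.

**Step 2.** Let $y\in\mathrm{Emb}(\overline S)$ and $j:=\lambda\cdot N(\nabla y)$. Let $g$ be smooth near $\overline S$, with $g>\nabla y^\top\nabla y$ on $\overline S$. Apply Proposition 5.4 on a polygon slightly larger than $\overline S$, and use (5.3) for each $v_k$. The pairs $(g,\lambda\cdot N(\nabla v_k))$ stay in a compact subset of $D$ and converge in measure to $(g,j)$. The lower semicontinuity of $E^+$ therefore gives
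$$
E^+(y,\lambda)\le\int_S\Phi(g,j,\nabla\lambda)\,dx'. \tag{5.4}
$$

**Step 3.** By the continuity of $\Phi$,
$$W^{\rm mem}(F,\nu,G)=\inf_{T}\Phi(F^\top F+T,\ \nu\cdot N(F),\ G), \tag{5.5}$$
where $T$ ranges over a countable dense set of positive definite matrices. Hence, for every $\varepsilon>0$, there is a measurable field $T$ with finitely many positive definite values such that
$$\int_S\Phi(\nabla y^\top\nabla y+T,\ j,\ \nabla\lambda)\,dx'\le E(y,\lambda)+\varepsilon.$$
We extend $T$ by $\mathrm{Id}$ outside $S$, mollify it, and apply (5.4). By dominated convergence, $E^+(y,\lambda)\le E(y,\lambda)$.

**Step 4.** For general $y\in\mathcal Y$ and $\lambda\in W^{1,q}(S;\mathbb S^2)$, choose $y_k\in\mathrm{Emb}(\overline S)$ with $y_k\to y$ in $W^{1,p}$. By Proposition 2.4, choose smooth $\lambda_k\to\lambda$ in $W^{1,q}$. The density $W^{\rm mem}$ is upper semicontinuous by (5.5). Hence (3.1) and Fatou's lemma give $\limsup_kE(y_k,\lambda_k)\le E(y,\lambda)$. We conclude by Step 3 and the lower semicontinuity of $E^+$. ∎

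### 5.4. The regime $0<\beta<5/3$

We have to round off the folds of a piecewise affine isometric embedding. The tapered ridge (5.6) below, with its longitudinal correction, follows the construction in [9]. We also need a smooth surface at the vertices and a uniform injectivity estimate.

**Lemma 5.5 (Rounding of folds).** *Let $v$ be a piecewise affine isometric embedding of a polygon $P$, with vertex set $\mathcal V$. Let $P'$ be a compact subset of the interior of $P$. There are $C,\delta_0>0$ such that, for all $0<\rho\le\delta\le\delta_0$, there is a smooth map $u$, defined near $P'$, with the following properties on $P'$. Here $r:=\rho+\delta\operatorname{dist}(\cdot,\mathcal V)$.*

1. *We have $u=v$ outside a closed set $Z$, which contains the edges and lies within distance $Cr$ of them.*
2. *We have $|u-v|\le Cr$, and $|\nabla^ku|\le Cr^{1-k}$ for $k=1,2,3$.*
3. *We have $\int_{P'}|\nabla u^\top\nabla u-\mathrm{Id}|^2\,dx'\le C(\rho^2+\delta^5)$ and $\int_Zr^{-2}\,dx'\le C\delta^{-1}|\log\rho|$.*
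4. *We have $|u(x')-u(\tilde x')|\ge|x'-\tilde x'|/C$.*

*Proof.* Being an injective piecewise affine map on a polygon, $v$ is bi-Lipschitz.

**Step 1 (edge models).** Consider an edge not contained in $\partial P$. Choose Cartesian coordinates $(s,t)$ in which it is $[0,\ell]\times\{0\}$. On the two adjacent triangles,
$$v=v(0)+se+\gamma_0(t),\qquad\gamma_0(t)=|t|\,e_\pm\quad\text{for }\pm t\ge0,$$
where $e$ is a unit vector and $e_+\ne e_-$ are unit vectors orthogonal to $e$.

There is a smooth injective curve $\gamma\colon\mathbb R\to e^\perp$ with $|\gamma'|=1$ and $\gamma=\gamma_0$ for $|t|\ge1$. To construct it, round the corner of $\gamma_0$, and restore the lost length by a bump on the outer side of one leg. We call the embedding $(s,t)\mapsto se+\gamma(t)$ of $\mathbb R^2$ the *edge model*.

**Step 2 (vertex models).** Consider an interior vertex, placed at the origin, with $v(0)=0$. Near it, $v$ agrees with a positively one-homogeneous bi-Lipschitz map $v_0$ on $\mathbb R^2$. Outside a large disc, the strips $\{s>0,\ |t|\le1\}$ around the rays through the edges are disjoint. Replacing $v_0$ by the edge model in each strip gives a smooth immersion $V$ with $|V-v_0|\le C$.

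Two points with the same image under $V$ are at bounded distance. Far from the origin they therefore lie in a region where $V$ is affine or agrees with a single edge model. So $V$ is injective outside a larger disc.

We extend $V$ to the whole plane as follows. We have $|V(x')|=|x'|$ outside the strips, and $|V|^2=s^2+|\gamma(t)|^2$ in them. Hence $\varrho:=|V(x')|$ and the polar angle $\theta$ of $x'$ are smooth coordinates outside a large disc. Interpolating between $|V(x')|$ and $|x'|$, we extend them to coordinates on $\mathbb R^2\setminus\{0\}$ with $\varrho=|x'|$ near the origin.

For large $\varrho$ we have $V=\varrho\,c_\varrho(\theta)$, where $c_\varrho\colon\mathbb S^1\to\mathbb S^2$ is a smooth family of embeddings. Every smooth embedding of $\mathbb S^1$ in $\mathbb S^2$ is smoothly isotopic to the standard equator. So we can modify and continue this family to all $\varrho>0$, keeping it unchanged for large $\varrho$ and making it the standard equator for small $\varrho$. The formula $\varrho\,c_\varrho(\theta)$ then defines a smooth embedding of $\mathbb R^2$, linear near the origin. We call it the *vertex model* and denote it by $V_z$, where $z$ is the vertex.

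Fix $R$ so large that, outside the disc of radius $R$, every vertex model is given by $v_0$ and the edge models as above.

**Step 3 (construction).** Let $\zeta\colon\mathbb R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,2R]$ and $\zeta=1$ on $[3R,\infty)$. For each edge as in Step 1, set
$$
\sigma(s):=\rho+\delta\,s(\ell-s)\,\zeta\Big(\frac s\rho\Big)\zeta\Big(\frac{\ell-s}\rho\Big),\qquad\tau:=\frac t{\sigma(s)},\qquad\omega(\tau):=\frac{\tau^2-|\gamma(\tau)|^2}2 .
$$
In the strip $\{0<s<\ell,\ |t|\le\sigma(s)\}$, and outside the discs of radius $R\rho$ about the vertices, define
$$
u:=v(0)+\big(s+\sigma\sigma'\omega(\tau)\big)e+\sigma\,\gamma(\tau). \tag{5.6}
$$
For $|\tau|\ge1$ the right-hand side equals $v$. If $R$ is large and $\delta_0$ is small, these truncated strips are disjoint.

In the disc of radius $2R\rho$ about an interior vertex $z$, define $u:=v(z)+\rho V_z((x'-z)/\rho)$. There $\sigma=\rho$, so the two definitions agree on their overlap. Let $Z$ be the union of the closed strips and discs, intersected with $P'$, and put $u:=v$ elsewhere. Then $u$ is smooth near $P'$, and (1) holds.

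In each strip, $\sigma$ is comparable to $r$, and $\sigma^{k-1}|\sigma^{(k)}|\le C\delta$ for $1\le k\le4$. This gives (2).

**Step 4 (strain).** In a strip we have
$$
\partial_tu=\sigma'\omega'e+\gamma',\qquad\partial_su=(1+\epsilon)\,e+\sigma'(\gamma-\tau\gamma'),\qquad\epsilon:=(\sigma\sigma')'\omega-\sigma'^2\tau\omega'.
$$
Since $|\gamma'|=1$ and $\omega'=\tau-\gamma\cdot\gamma'$, it follows that
$$
|\partial_tu|^2=1+\sigma'^2\omega'^2,\qquad\partial_su\cdot\partial_tu=\epsilon\,\sigma'\omega',\qquad|\partial_su|^2=(1+\epsilon)^2+\sigma'^2|\gamma-\tau\gamma'|^2 .
$$
At distance at least $4R\rho$ from $\mathcal V$, we have $\sigma'^2+|\sigma\sigma''|\le C\delta^2$, and hence $|\nabla u^\top\nabla u-\mathrm{Id}|\le C\delta^2$. The strips have area at most $C\delta$, and the excluded discs have area at most $C\rho^2$. This proves the first estimate in (3). The second follows from
$$\int_Zr^{-2}\,dx'\le C+C\sum_{\text{edges}}\int_0^\ell\frac{ds}{\rho+\delta s}.$$

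**Step 5 (injectivity).** Suppose that (4) fails for every choice of $C$ and $\delta_0$. Then there are parameters $\rho_k\le\delta_k\to0$, with corresponding maps $u_k$, and points $x_k\ne\tilde x_k$ in $P'$ such that
$$|u_k(x_k)-u_k(\tilde x_k)|\le|x_k-\tilde x_k|/k.$$
Let $r_k$ be the value of $r$ at $x_k$. Since $v$ is bi-Lipschitz, $|u_k-v|\le Cr$, and $r$ is $\delta_k$-Lipschitz, we have $|x_k-\tilde x_k|\le Cr_k$.

Estimate (2) also holds on a fixed neighbourhood of $P'$. Hence the maps
$$\hat u_k(\xi):=\frac{u_k(x_k+r_k\xi)-u_k(x_k)}{r_k}$$
are bounded in $C^2_{\rm loc}(\mathbb R^2)$, and a subsequence converges in $C^1_{\rm loc}$ to some $\hat u$. Passing to a further subsequence, we distinguish two cases.

- If $\operatorname{dist}(x_k,\mathcal V)/\rho_k$ is bounded, then $r_k/\rho_k\to1$, and $\hat u$ is a translate of a vertex model.
- If $\operatorname{dist}(x_k,\mathcal V)/\rho_k\to\infty$, then also $\operatorname{dist}(x_k,\mathcal V)/r_k\to\infty$, so at most one strip remains in the limit. Since $\sigma'\to0$ and $\sigma$ is comparable to $r$, the limit $\hat u$ is an affine isometry or a translate of a dilated edge model.

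In both cases $\hat u$ is an injective immersion. Let $\xi_0$ be a limit point of $(\tilde x_k-x_k)/r_k$. If $\xi_0\ne0$, then $\hat u(\xi_0)=\hat u(0)$. If $\xi_0=0$, then $\nabla\hat u(0)$ has a nontrivial kernel. Either conclusion is a contradiction. ∎

*Proof of Theorem 3.3 for $0<\beta<5/3$.*

**Step 1.** Let $v$ be a piecewise affine isometric embedding of a polygon containing $\overline S$ in its interior, and let $\lambda$ be smooth near $\overline S$. We claim that $E^+(v,\lambda)\le E(v,\lambda)$.

Let $P'$ be a smaller polygon that still contains $\overline S$ in its interior. For the maps $u$ of Lemma 5.5, put
$$b:=\frac{N(\nabla u)}{|N(\nabla u)|^2},\qquad\kappa:=\frac{\chi_Z}r .$$
By (1), (2) and (4), the hypotheses of Lemma 5.1 hold with a constant $C_0$ independent of $\rho$ and $\delta$. Let $K$ be the corresponding constant, and choose
$$\rho:=Kh,\qquad\delta:=h^{1/3}.$$

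For small $h$, Lemma 5.1 provides smooth embeddings $y_h$ of $\overline\Omega$ with $\det\nabla_hy_h=1$ and uniformly bounded $\nabla_hy_h$. They satisfy
$$\operatorname{dist}(\nabla_hy_h,SO(3))\le C\big(|\nabla u^\top\nabla u-\mathrm{Id}|+h\kappa\big).$$
By (A) and the continuity of $W$, we have $W\le C\operatorname{dist}^2(\cdot,SO(3))$ on bounded sets. Hence (3) gives, for any magnetization,
$$
E_h^{\rm el}\le Ch^{-\beta}\big(\rho^2+\delta^5+h^2\delta^{-1}|\log\rho|\big)\le Ch^{5/3-\beta}|\log h|\to0 .
$$
This is the only place where the restriction $\beta<5/3$ is used.

Moreover, $y_h\to v$ uniformly, and $\nabla_hy_h\to(\nabla v|N(\nabla v))$ at every point that does not lie over an edge. Lemma 5.2 applies with $g=\mathrm{Id}$ and $k=0$, and the claim follows.

**Step 2.** Let $y\in\mathrm{Emb}(\overline S)$ be short, let $\lambda$ be smooth near $\overline S$, and let $0<\vartheta<1$. Then $\vartheta y$ satisfies the hypotheses of Proposition 5.4 with $g=\mathrm{Id}$, on a polygon slightly larger than $\overline S$. We obtain piecewise affine isometric embeddings $v_k\to\vartheta y$ with $E(v_k,\lambda)\to E(\vartheta y,\lambda)$. By Step 1 and lower semicontinuity, $E^+(\vartheta y,\lambda)\le E(\vartheta y,\lambda)$.

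The functional $E$ is continuous along sequences of short maps that converge strongly in $W^{1,p}$, paired with magnetizations that converge strongly in $W^{1,2}$. We let $\vartheta\to1$, and then use the definition of $\mathcal Y$ and Proposition 2.4. This gives $E^+\le E$ on $\mathcal Y\times W^{1,2}(S;\mathbb S^2)$. ∎

## 6. $\Gamma$-convergence

*Proof of Corollary 3.5.* Consider a convergent sequence along which the energies are bounded. After subtracting the mean values of the deformations, Theorem 3.2 shows that its limit belongs to $\mathcal A$ and satisfies the lower bound. The upper bound is trivial where $E=+\infty$. At the remaining states with $y\in\mathcal Y$, it is Theorem 3.3. ∎

*Proof of Corollary 3.6.* The functional $L$ is continuous under the convergence (3.2). Apply Theorem 3.3 to the given minimizer, and translate the recovery sequence so that it has zero mean. This yields
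$$\limsup_{h\to0}\ \inf(E_h-L)\le\min(E-L).$$
Since $|L|\le C(1+\|\nabla_hy\|_{L^p})$, estimate (4.1) shows that the infima are bounded below and that almost minimizers have bounded energy $E_h$. By Theorem 3.2, they converge along a subsequence to some $(y,\lambda)$ with
$$(E-L)(y,\lambda)\le\liminf_{h\to0}\ \inf(E_h-L),$$
where the lower limit is taken along that subsequence. The first two assertions follow.

Suppose now that $f=0$ and that $\Sigma$ and $H^{\rm ext}$ are constant. The integrand of $E-L$ does not increase when $\nabla\lambda$ is replaced by zero. The resulting function of $(F,\nu)$ is lower semicontinuous and coercive, so it has a minimum point $(F_0,\nu_0)$, with $F_0^\top F_0\le\mathrm{Id}$ if $\beta>0$. The affine map with gradient $F_0$ and zero mean, paired with the constant magnetization $\nu_0$, minimizes $E-L$. This map belongs to $\mathcal Y$ by Remark 3.4. ∎
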